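\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\F}{\mathbf{F}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\la}{\lambda}
\newcommand{\End}{\operatorname{End}}
\newcommand{\card}[1]{\left|#1\right|}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Legendre curves and points of order four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Auer and Top determined which elliptic curves over a finite field of odd
characteristic are isogenous to a Legendre curve. We give a short proof of
their theorem from textbook facts, without the theorems of Tate, Waterhouse
and R\"uck. The proof also exhibits the isogeny.
\end{abstract}

\section{Introduction}

Fix a power $q$ of an odd prime. Curves, isogenies and isomorphisms are
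defined over $\F_q$. Points have coordinates in $\bar\F_q$, and those with
coordinates in $\F_q$ are called rational. For an elliptic curve $E$, let
$\phi$ be its $q$-power Frobenius endomorphism, and put
\[
  N=\card{E(\F_q)},\qquad t=q+1-N.
\]
We regard $\Z$ as a subring of $\End(E)$. A \emph{Legendre curve} is one of
the curves
\[
  E_\la:\ y^2=x(x-1)(x-\la),\qquad \la\in\F_q\setminus\{0,1\}.
\]
Let $r$ be a real square root of $q$. If it is an integer, choose its sign so
that $r\equiv1\bmod4$. If it is not, then $(r+1)^2$ is irrational, and the
last condition in the following theorem holds automatically.

\begin{theorem}[Auer and Top \cite{AT1}]\label{main}
An elliptic curve $E/\F_q$ is isogenous to a Legendre curve if and only if
$4\mid N$ and $N\neq(r+1)^2$.
\end{theorem}

The proof in \cite{AT1} treats ordinary and supersingular curves separately.
It uses quadratic twists, $2$-descent, Tate's isogeny theorem \cite{Ta},
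Waterhouse's list of traces \cite{Wa} and R\"uck's list of groups of rational
points \cite{Ru}. The simplest proof we know of in the literature is a second
one by Auer and Top \cite[\S2]{AT2}, prompted by remarks of Lenstra. It shows
by a descent argument that $E$ is isomorphic to a Legendre curve exactly when
$\phi+1\in2\End(E)\setminus4\End(E)$. For $\phi\notin\Z$, it then takes from
\cite{Wa} the existence of a curve with endomorphism ring $\Z[(1+\phi)/2]$,
and this curve is isogenous to $E$ by Tate's theorem.

The proof in Section~2 needs none of these tools. We look for a curve with a
rational point of order~$4$, which up to isogeny is the same as a Legendre
curve. If $4\mid N$, any curve in the isogeny class whose $2$-torsion is
\emph{not} all rational has such a point. For $\phi\notin\Z$ one can write
such a curve down: it is $E/\gen{2P}$, where $P$ is a point of least $2$-power
order with $\phi(P)\notin\gen{P}$. Section~3, which is not needed for the
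theorem, describes the resulting isogeny.

Both steps have precedents. The $2$-isogeny between Legendre curves and curves
with a point of order~$4$ (Lemma~\ref{four}) is known. Katz \cite{Ka} uses it
to count Legendre parameters by class numbers and attributes it to Deligne;
see also \cite[\S3.2]{KZ}. In the language of Edwards curves it appears in
\cite[Thms.~3.3 and~5.1]{BBJLP} and, with the equation used below, in
\cite[\S3.1]{AG}. For an ordinary curve, Lemma~\ref{floor} amounts to
descending to the floor of Kohel's $2$-isogeny volcano \cite{Ko}, and Morain
\cite[\S4.2]{Mo} finds Edwards curves over prime fields in that way. The
remark that Frobenius is a scalar if it stabilizes enough cyclic subgroups is
also known; compare \cite[\S6]{LM}. The division into the cases $\phi\in\Z$
and $\phi\notin\Z$ follows \cite{AT2}. Our contribution is the observation
that the minimal choice of $P$ replaces the theory of endomorphism rings, for
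ordinary and supersingular curves alike, and that the two lemmas then give the
whole theorem, including its exception.

\section{Isogenies and points of order four}

Besides the group law and the dual isogeny, we use the following facts from
\cite{Si}.
\begin{itemize}
\item[(a)] $E[2^n]\simeq(\Z/2^n\Z)^2$. A non-zero endomorphism has finite
kernel, $\End(E)$ has no zero divisors, and $m\in\Z$ has degree $m^2$
(III~\S4 and~\S6).
\item[(b)] $\deg\phi=q$, $\deg(1-\phi)=N$ and $\phi^2-t\phi+q=0$. On $E[2^n]$,
the map $\phi$ has trace $t$ and determinant $q$ modulo $2^n$
(V~\S1 and~\S2).
\item[(c)] A finite subgroup $C$ with $\phi(C)\subseteq C$ is the kernel of a
separable isogeny $E\to E/C$ over $\F_q$ (III.4.12 and III.4.13.2).
\item[(d)] An elliptic curve $y^2=x^3+ax^2+bx$ is $2$-isogenous to the
elliptic curve $y^2=x^3-2ax^2+(a^2-4b)x$ (III.4.5).
\end{itemize}
An isogeny commutes with $1-\phi$, so taking degrees shows that isogenous
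curves have the same $N$.

\begin{lemma}\label{four}
An isogeny class contains a Legendre curve if and only if it contains a curve
with a rational point of order~$4$.
\end{lemma}

\begin{proof}
By (d), the curve $E_\la$ is $2$-isogenous to
$y^2=x^3+2(1+\la)x^2+(1-\la)^2x$, that is, to
\[
  W_\la:\quad y^2-4x^2=x\bigl(x-(1-\la)\bigr)^2 .
\]
The line $y=2x$ is tangent to $W_\la$ at $Q=(1-\la,\,2-2\la)$ and meets it
again at the point $(0,0)$ of order~$2$. Hence $Q$ has order~$4$.

Conversely, let $Q$ be a rational point of order~$4$ on an elliptic curve
$y^2=f(x)$, with $f$ a monic cubic. Translate $x$ so that $2Q=(0,0)$. Neither
coordinate of $Q$ is zero, and the tangent at $Q$ passes through $-2Q=(0,0)$,
so it is a line $y=ux$ with $u\in\F_q^*$. The scaling
$(x,y)\mapsto(c^2x,c^3y)$ keeps $f$ monic and multiplies $u$ by $c$, so we may
take $u=2$. Now the monic cubic $f(x)-4x^2$ has the roots $0,x(Q),x(Q)$. Thus
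the curve is $W_\la$ with $\la=1-x(Q)$, and $\la\neq0,1$ because $W_0$ and
$W_1$ are singular.
\end{proof}

\begin{lemma}\label{floor}
If $\phi\notin\Z$, then $E$ is isogenous to a curve with a non-rational point
of order~$2$.
\end{lemma}

\begin{proof}
Suppose that $\phi(P)\in\gen{P}$ for every point $P$ of $2$-power order.
Applying this to two basis vectors of $E[2^n]$ and to their sum, we see that
$\phi$ acts on $E[2^n]$ as a scalar $c_n$. By (b), $t\equiv2c_n\bmod2^n$. So
$t$ is even, and $2\phi-t$ kills $E[2^n]$ for every $n$. By (a) we get
$\phi=t/2\in\Z$, a contradiction.

Hence there is a point $P$ of $2$-power order with $\phi(P)\notin\gen{P}$.
Choose one of least order. Then $C=\gen{2P}$ is stable under $\phi$, and (c)
gives an isogeny $E\to E/C$. The image of $P$ is killed by $2$, and it is not
rational because $\phi(P)-P\notin C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
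Let $E$ be isogenous to a Legendre curve. By Lemma~\ref{four} we may assume
that $E$ has a rational point $Q$ of order~$4$, so $4\mid N$. If $N=(r+1)^2$,
then $r\in1+4\Z$ and $t=-2r$, and (b) reads $(\phi+r)^2=0$. So $\phi=-r$ and
$Q=\phi(Q)=-rQ=-Q$, which is impossible.

Now let $4\mid N$ and $N\neq(r+1)^2$. By Lemma~\ref{four} it suffices to find
a rational point of order~$4$ on a curve isogenous to $E$. If $\phi=s\in\Z$,
then $q=s^2$ and $N=(1-s)^2$. This forces $s=r\equiv1\bmod4$, so all of $E[4]$
is rational. If $\phi\notin\Z$, then Lemma~\ref{floor} gives an isogenous
curve $E'$ with at most one rational point of order~$2$. The Sylow
$2$-subgroup of $E'(\F_q)$ is therefore cyclic, and its order is divisible
by~$4$.
\end{proof}

\section{Some remarks concerning the isogeny}

Following the construction gives information on both the parameter $\la$ and
the degree of the isogeny. For non-square parameters, compare \cite[\S4.2]{Mo}
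and \cite[\S6]{AG}.

\begin{proposition}
Suppose $4\mid N$ and $t^2\neq4q$. Then there are a non-square $\la\in\F_q^*$
and a cyclic isogeny $E\to E_\la$ whose degree is a power of $2$ not exceeding
$\max(2,\sqrt q)$.
\end{proposition}

\begin{proof}
By (b) we have $\phi\notin\Z$. Let $P$ be the point chosen in
Lemma~\ref{floor}, and let $2^{n+1}$ be its order. The proofs above show that
$E/\gen{2P}\simeq W_\la$ for some $\la$, and that $(0,0)$ is the only rational
point of order~$2$ on $W_\la$. So the discriminant $16\la$ of
$x^2+2(1+\la)x+(1-\la)^2$ is a non-square, and every curve $2$-isogenous to
$W_\la$ is isomorphic to $E_\la$.

If $n=0$, then $E\simeq W_\la$ is $2$-isogenous to $E_\la$. If $n\geq1$, then
$E/\gen{4P}$ is $2$-isogenous to $E/\gen{2P}$, so
\[
  E/\gen{4P}\simeq E_\la ,
\]
and $\gen{4P}$ has order $2^{n-1}$. By the minimality of $P$, the map $\phi$
acts on $E[2^n]$ as a scalar. Its matrix on $E[4^n]$ thus has the form
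$cI+2^nB$, and (b) gives $4^n\mid t^2-4q$. Since $0<4q-t^2\leq4q$ by Hasse's
inequality, we obtain $2^{n-1}\leq\sqrt q$.
\end{proof}

For example, take $y^2=x(x+2)(x-5)$ over $\F_{13}$, which is noted in
\cite{AT1} as a curve with rational $2$-torsion that is not isomorphic to a
Legendre curve. By (d) it is $2$-isogenous to $y^2=x(x-2)(x-5)$. Replacing $x$
by $3x+2$ turns this into $E_8$, and $8$ is a non-square modulo~$13$.

\end{document}
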